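\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\large\bf A 2d gravity model with many Ising spins\\ and no branched polymer phase}

\vspace{12pt}
Claude. Autonomous unpublished manuscript

\vspace{18pt}
{\bf Abstract}
\end{center}

\noindent
We study $n$ independent Ising spins on non-degenerate dynamical triangulations of the sphere, with no restriction on the phase boundaries. For every sufficiently large finite $n$ we prove that $\gamma=-1/2$ at all temperatures and that there is exactly one phase transition. It is of first order and lies at $e^{\beta}\approx n/\log 9$. The exponents $1/3$ and $1/2$ of the model with minimal phase boundaries do not occur.

\section{Introduction}

The KPZ formula \cite{kpz} gives the string susceptibility exponent $\gamma$ of 2d gravity coupled to matter of central charge $c\le1$, but it breaks down for $c>1$. The simplest lattice model beyond this barrier has $n>2$ independent Ising spins on a random triangulation. Ambj\o rn, Durhuus and Jonsson \cite{adj} solved a truncated Ising model on non-degenerate triangulations, in which all phase boundaries have length 2. They found a branched polymer phase with $\gamma=1/2$, ending at a transition with $\gamma=1/3$, and proposed this as a description of the full model at large $n$. That picture has become the standard one \cite{durhuus,ha,david}.

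In this paper we keep their class of triangulations, remove the truncation, and determine $\gamma$ and the phase structure at all temperatures for large finite $n$. We find no branched polymers, but two pure gravity phases separated by a first order transition.

\section{The model}

Let ${\cal T}_1$ be the class of triangulations of the disc bounded by two marked links, in which each triangle has three distinct vertices. This is the class used in \cite{adj}; the dual $\phi^3$ graphs have no tadpoles. With $N_T$ the number of triangles of $T$, the one-loop function and the susceptibility are
\begin{equation}\label{G}
G(\mu,\beta)=\sum_{T\in{\cal T}_1}e^{-\mu N_T}
\Big[\sum_{\{\sigma_i\}}\exp\Big(\frac\beta2\sum_{(ij)}(\sigma_i\sigma_j-1)\Big)\Big]^n,
\qquad \chi=-\frac{\partial G}{\partial\mu}.
\end{equation}
The spins $\sigma_i=\pm1$ sit on the triangles, $(ij)$ runs over the interior links, and $0\le\beta<\infty$. Let $\mu_c(\beta)$ be the abscissa of convergence of (\ref{G}). It is the free energy per triangle, and $\gamma(\beta)$ is defined by the leading singularity $(\mu-\mu_c)^{-\gamma}$ of $\chi$. Fixing the boundary spins, or closing the boundary, multiplies the terms of (\ref{G}) by factors bounded above and below, so it does not alter the rate at which $\partial\chi/\partial\mu$ diverges.

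For pure gravity, $n=0$, one has \cite{bipz}
\begin{equation}\label{pure}
G_0=\frac{3\rho-1}{2\rho^2}-1,\qquad e^{-2\mu}=\frac{\rho^2(1-\rho)}2,\qquad \frac23\le\rho<1.
\end{equation}
The critical point is $\mu_0=\frac12\log\frac{27}2$, where $G_0=1/8$ and $\chi_0=3/4$. For $n>2$ the following is known.
\begin{itemize}
\item[1)] The truncated model has $\gamma=-1/2$, $1/3$ and $1/2$ for $\beta$ above, at and below its transition point \cite{adj}. It was tentatively suggested there that the full model has $\gamma=1/3$ up to logarithms. The same mechanism is treated in general in \cite{durhuus}, and is well understood for maps with an explicit weight per block \cite{blocks}.
\item[2)] When tadpoles are allowed, these three exponents are also found at $n=\infty$ \cite{wexler} and in a related truncation \cite{ha}. David \cite{david} conjectured a branched polymer phase, bounded by transitions with $\gamma=1/3$, for all $n>2$.
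\item[3)] Among graphs without tadpoles the Ising partition function is largest on rings of bubbles. This was proved by Harris and Wheater \cite{hw}, who noted that it does not determine $\gamma$. They also suggested that at large $n$ the transition is caused by a change in the dominant family of graphs.
\end{itemize}

Point 3) shows what a truncation can miss. Put $\lambda=ne^{-\beta}$ and consider a long ring of fully magnetized bridgeless pieces of the dual graph. Each piece has weight $G_0/(1+G_0)\le1/9$. Summing over the spins gives a factor $(1+e^{-\beta})^n\approx e^\lambda$ for each connecting edge. The sum over rings therefore diverges before $\mu$ reaches $\mu_0$ as soon as $\lambda>\log9$. At that temperature the weight $ne^{-2\beta}$ of an isolated minimal phase boundary is still negligible.

We shall prove that this is the actual transition. There is an $n_0$ such that a) and b) below hold for all $n\ge n_0$; the limits refer to $n\to\infty$.
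\begin{itemize}
\item[a)] For every $\beta$, the susceptibility is a convergent series in $(\mu-\mu_c)^{1/2}$,
\begin{equation}\label{resa}
\chi=c_0-c_1(\mu-\mu_c)^{1/2}+\cdots,\qquad c_1>0.
\end{equation}
Thus $\gamma(\beta)=-1/2$, with no logarithmic corrections.
\item[b)] The free energy $\mu_c(\beta)$ is analytic except at one point $\beta_c$, where its derivative jumps, and
\begin{equation}\label{resb}
ne^{-\beta_c}\to\log9,\qquad \mu_c'(\beta_c+)\to0,\qquad
\mu_c'(\beta_c-)\to-\tfrac38\log3 .
\end{equation}
\item[c)] At fixed $\lambda$, the free energy tends to $\mu_0$ if $\lambda\le\log9$, and to the solution of $G_0(\mu)=1/(e^\lambda-1)$ if $\lambda\ge\log9$.
\end{itemize}

\section{Critical behavior}

We first derive exact self-consistency equations, in which the spin clusters and the network of long chains appear as two solvable pure gravity systems. We then show that the coupling between the two is weak, and find out which of them becomes critical first.

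\paragraph{Momentum space.}
Each vertex of the dual graph carries a spin in $\{\pm1\}^n$. An edge whose ends differ in $d$ components has weight $we^{-\beta d}$, where $w=e^{-2\mu/3}$. Its Fourier transform is $zU(S)$, where the momentum $S$ is a subset of $\{1,\dots,n\}$ and
\[
U(S)=t^{|S|},\qquad t=\tanh(\beta/2),\qquad z=w/\kappa,\qquad \kappa=(1+e^{-\beta})^{-n}.
\]
Let $w_c$ and $w_0$ correspond to $\mu_c$ and $\mu_0$, and put $\ep=2^{-n/3}$. We write $\E$ for the uniform average over $S$ and $\|\cdot\|_p$ for the associated norms. The amplitude of a connected graph is its spin sum with one vertex fixed. It equals the average of the product of the edge weights over all assignments of momenta that are conserved modulo 2.

Let $\Sigma(S)$ be the sum over bridgeless planar graphs with two amputated legs of momentum $S$ in the outer face. Graph by graph, $0\le\Sigma(S)\le\Sigma(\es)$. The dual of $T\in{\cal T}_1$ is a chain of such graphs, so
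\[
G=\frac{2^nw\,\Sigma(\es)}{1-z\Sigma(\es)} .
\]
For $w<w_c$ we thus have $z\Sigma(\es)<1$. The bubble graph gives $\Sigma(\es)\ge z^2\,\E U^2$, and hence
\begin{equation}\label{zeta}
z<\zeta:=(\E U^2)^{-1/3}=\ep^{-1}(1+t^2)^{-n/3}.
\end{equation}

Fix a small $\kappa_0>0$, to be chosen later. We cover the $\beta$-axis by two regimes:
\[
\mbox{I:}\quad \kappa>\kappa_0,\ \ \bar w=w;\qquad\qquad
\mbox{II:}\quad \kappa<2\kappa_0,\ \ \bar w=0 .
\]
With $J=zU-\bar w$ and $J_0=J(\es)$, we split each edge weight as
\[
zU=\bar w+J\,1_{S\ne\es}+J_0\,1_{S=\es}
\]
and call the three kinds of edges {\em frozen}, {\em charged} and {\em neutral}. The full propagator with unfrozen first and last edges is
\begin{equation}\label{Delta}
\Delta=J+\frac{J^2\Sigma}{1-zU\Sigma}=J\,\frac{1-\bar w\Sigma}{1-zU\Sigma}.
\end{equation}
Consequently, for $0<w<w_c$,
\begin{equation}\label{IR}
G=2^nw\,\frac{\Delta(\es)-J_0}{J_0^2},\qquad\quad
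|\Delta|\le\frac{|J|}{1-U}\quad(S\ne\es).
\end{equation}

\paragraph{The self-consistency equations.}
In this step all sums are formal power series in $w$. We now allow tadpoles, and add a univalent vertex of weight $-\tau$, with $\tau$ chosen so that the sum of all connected one-leg graphs vanishes. Cutting off the maximal tadpoles shows that $\Delta$ is unchanged.

A {\em cluster} is a connected component for the frozen edges, possibly a single vertex. The other half-edges at its vertices are its legs. The spin is constant on a cluster. Hence the sum $y_j$ over all fillings of a face containing $j$ legs depends only on $j$, and $y_0=1$, $y_1=0$. Let $v_k$ be the sum over clusters with $k$ legs in the outer face, one of them marked, with a factor $y_j$ for each inner face containing $j$ legs.

Shrink each outermost cluster, together with all that it encloses, to a point. Then $\Delta$ and $y_j$ become sums over planar graphs with edge weight $J$ and vertex weights $v_k$. In $y_j$ the surrounding cluster becomes a root vertex $o$ of degree $j$ and weight 1. In regime II the $y_j$ are not needed, since $v_k=\delta_{k3}$ for $k\ge2$.

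In regime I put $V(a)=\sum_{k\ge1}v_ka^{k-1}$ and $\xi(a)=a+wV(a)$. Define a linear functional by $\av{a^j}=y_j$. Removing the vertex at the marked leg gives
\begin{equation}\label{xi}
V(a)=-\tau+\xi(a)^2+w\av{\frac{\xi(a)-\xi(a')}{a-a'}}_{a'},\qquad \av V=0 .
\end{equation}
The term $\xi^2$ arises when the other two half-edges of that vertex are not joined through the rest of the cluster. If they are joined they enclose a face, whose legs are counted by $a'$. The last equation is the condition on $\tau$. Order by order in $w$, (\ref{xi}) determines $v=(v_k)_{k\ge2}$ as a function of $w$ and $y=(y_j)_{j\ge2}$.

Next consider the neutral edges. In spin space they have the constant weight $\ep^3J_0$. The spin sum therefore factorizes over the connected components for the charged edges, with a factor $\ep^{-3}$ for each component except the first. Assign one factor $\ep$ to each end of a neutral edge, and shrink as before. The fillings of a face containing $j$ neutral legs then sum to $\ep^jF_j$, where $F_j$ is the $j$th planar moment of a one-matrix model with edge weight $\ep J_0$ and vertex weights $g_k$. Here $g_k$ is $\ep^{k-3}$ times the sum over charged components with $k$ legs in the outer face, one of them marked, and with factors $\ep^jF_j$ for the inner faces. We have $F_0=1$ and $F_1=0$, and the loop equation for $F_2$ reads
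\begin{equation}\label{loop}
\ell:=F_2=\ep\Delta(\es)=\ep J_0(1+g_2\ell+b\ell),\qquad
b:=\frac1\ell\sum_{k\ge3}g_kF_k .
\end{equation}
We shall see that $F=(b,F_2,F_3,\dots)$ is a function of $\ell$ and $g=(g_k)_{k\ge3}$ alone.

It remains to resum the charged components. A charged edge cannot have zero momentum, so a graph vanishes if some set of vertices is left by exactly one charged edge. Call a set of vertices an {\em insertion} if it does not contain $o$, has no neutral legs, and is left by exactly two charged edges. In a non-vanishing graph the union of two overlapping or adjacent insertions is an insertion. The maximal insertions can therefore be removed in a unique way, which replaces $J$ by
\begin{equation}\label{D}
D=\frac{J}{1-JP}\,1_{S\ne\es},\qquad P=v_2+\Pi .
\end{equation}
The graphs that remain are {\em reduced}: every non-empty proper set of vertices is left by at least three edges or legs, where $o$ is counted as having one extra leg. In (\ref{D}), $\Pi(S)$ is the sum over reduced graphs with edge weight $D$, at least one edge, two outer legs of momentum $S$, and no other legs. Separating the terms that have additional neutral legs, we write
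\begin{equation}\label{r}
\ep g_2=P(\es)+\ep r,\qquad \Delta=D+\ep D^2\tilde r\quad(S\ne\es).
\end{equation}
Like $y$ and $g$, the quantities $r$ and $\tilde r(S)$ are sums over reduced graphs built from $v$, $D$ and $F$. Denoting the sums for $y$ and $g$ by $Y$ and $\Gamma$, we obtain a closed system for $X=(y,g,P,\ell)$:
\begin{equation}\label{sys}
\begin{gathered}
y=Y(v,D,F),\qquad g=\Gamma(v,D,F),\qquad P=v_2+\Pi(v,D),\\
\ell=\ep J_0+J_0\ell\,\big(P(\es)+\ep b+\ep r\big).
\end{gathered}
\end{equation}
We study it in the norms
\begin{gather*}
\|y\|=\sup_j10^j|y_j|,\qquad \|g\|=\sup_k10^k|g_k|,\qquad \|v\|=\sup_k10^{-k}|v_k|,\\
\|F\|=|b|+\sup_j10^{-j}|F_j|,\qquad \|P\|=\|P\|_\infty,\qquad
\|D\|=\max(\|D\|_3,\,\ep\|D\|_\infty).
\end{gather*}

\paragraph{The function $v(w,y)$.}
Equation (\ref{xi}) is that of the cubic matrix model in an external field \cite{ext}. Let $\rho=(R-4wa)^{1/2}$, and let $\rho',\rho''$ be the same function of $a',a''$. The solution is
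\begin{equation}\label{kon}
\xi=\frac{1-\rho}{2w}-2w^2I,\qquad I=\av{\frac1{\rho'(\rho+\rho')}}_{a'},\qquad
\av\rho+2w^3\av{\rho^{-1}}^2=1,
\end{equation}
where the last equation fixes $R=1+O(w^2)$. Indeed, the divided difference of this $\xi$ is
\[
\frac1{\rho+\rho'}\Big(2-8w^3\av{\frac1{\rho''(\rho+\rho'')(\rho'+\rho'')}}_{a''}\Big).
\]
After symmetrizing in $a'$ and $a''$, its average over $a'$ is $2\av{(\rho+\rho')^{-1}}_{a'}-4w^3I^2$. Using $\rho I+\av{(\rho+\rho')^{-1}}_{a'}=\av{\rho^{-1}}$, the first equation in (\ref{xi}) follows, with $w\tau=(R-1)/4w+2w^2\av{\rho^{-1}}$. The second is the condition on $R$, because $\av I=\frac12\av{\rho^{-1}}^2$.

At $y=0$ the condition becomes $w^3=R(1-\sqrt R)/2$, and $wv_2=G_0$ as in (\ref{pure}). Here $w$ has a non-degenerate maximum $w_0$ at $R=4/9$. For small $\|y\|$ the maximum persists, with a value $w_1(y)$ analytic in $y$. Thus $R$ is analytic for $0\le w<w_1(y)$, and near the endpoint it is analytic in $y$ and $\sqrt{\delta_1}$, where $\delta_1=w_1(y)-w$. The function $V(a)$ stays bounded on $|a|\le1/10$.

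The $R$-derivatives of the left side of the condition and of $\xi$ are
\[
\tfrac12\av{\rho^{-1}}\big(1-4w^3\av{\rho^{-3}}\big)\qquad\mbox{and}\qquad
-\frac1{4w\rho}\big(1-4w^3\av{\rho^{-3}}\big).
\]
They vanish together, so $v$ has no term of order $\sqrt{\delta_1}$. Near $\delta_1=0$ we therefore have
\begin{equation}\label{vs}
v=v^{\rm reg}+\delta_1^{3/2}v^{\rm sing},\qquad v_2^{\rm sing}>0,
\end{equation}
with coefficients analytic in $(w,y)$. The sign is read off at $y=0$ from $dG_0/d(w^3)=R^{-2}$. Both $v_2(w,0)$ and $v_3(w,0)$ count graphs without tadpoles, so they increase with $w$, and $v_3(w,0)\ge1$.

\paragraph{The function $F(\ell,g)$.}
We use the one-cut solution of the one-matrix model \cite{bipz,eynard}. It states that, with $x=A+p+B/p$, the resolvent $W=\sum F_jx^{-j-1}$ consists of the negative powers of $p$ in the derivative of the potential. The parameters $A,B$ are such that this derivative has coefficients 0 and 1 at $p^0$ and $p^{-1}$. Thus
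\[
W=\frac1p-\sum_{i\ge2}\frac{W_i}{p^i},\qquad
W_i=[p^{-i}]\sum_{k\ge3}g_kx^{k-1},\qquad F_j=[p^0]\,x^j\Big(p-\frac Bp\Big)W .
\]
The conditions $F_1=0$ and $F_2=\ell$ become $A=W_2$ and $\ell=B-W_3-A^2$. They determine $A$, $B$ and $F$ in terms of $\ell$ and $g$.

Let ${\cal K}$ be the segment of couplings $g=(g_3,0,0,\dots)$ with $1\le g_3\le v_3(w_0,0)$. On ${\cal K}$, with $\theta=g_3^2B^3$, we find $A=g_3B^2$ and
\begin{equation}\label{cubic}
\ell=B(1-\theta),\qquad b\ell=\theta-2\theta^2,\qquad
1-\ell^2\,\partial_\ell b=(1-\theta)^2 .
\end{equation}
As a function of $B$, $\ell$ increases to a non-degenerate maximum at $\theta=1/4$. Up to that point $|x|<3$ on $|p|=1$, so all series converge in our norms. For $g$ near ${\cal K}$ the maximum persists, with an analytic value $\ell_2(g)$. Put $\delta_2=\ell_2(g)-\ell$.

Again there is no square root term. To see this, vary $A$ and $B$ at fixed $g$, and let $h(p)$ be $p-B/p$ times the variation of $W$ at fixed $x$. It is a power series in $1/p$. The sum $W(p)+W(B/p)$ is the derivative of the potential, whose variation is linear in $x$. Hence $h(p)-h(B/p)$ contains no power below $p^{-2}$, and $h=h_0+h_1/p+h_2/p^2$. The variation of $F_j$ is $[p^0]x^jh$. At the maximum of $\ell$ it vanishes for $j=0,1,2$, so $h=0$ and it vanishes for all $j$. Near $\delta_2=0$ we obtain
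\begin{equation}\label{Fs}
F=F^{\rm reg}+\delta_2^{3/2}F^{\rm sing},\qquad b^{\rm sing}>0,
\end{equation}
with coefficients analytic in $(\ell,g)$. The sign follows from the last formula in (\ref{cubic}).

The functions $v$ and $F$ do not depend on $n$ or $\beta$. We extend them slightly beyond $\delta_i=0$, as $C^1$ functions, by writing $|\delta_i|^{3/2}$.

\paragraph{Bounds on reduced graphs.}
Consider a reduced graph with $m$ edges and $k$ legs. Call a set of edges independent if its removal leaves the graph connected. The momenta on such a set are independent and uniformly distributed. These sets form a matroid with rank function ${\rm rk}\,H=|H|-\nu+1$, where $\nu$ is the number of components left after deleting $H$. If $\nu\ge2$, reducedness gives $2|H|+k\ge3\nu$. Together with the trivial case $\nu=1$, this shows that
\begin{equation}\label{rank}
|H|-3\,{\rm rk}\,H\le k-3\qquad(H\ne\es).
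\end{equation}
The matroid union theorem \cite{oxley} says that the least number of elements left uncovered by $s$ independent sets is $\max_H(|H|-s\,{\rm rk}\,H)$. So all edges, except at most $\max(k-3,0)$, can be divided into three independent sets. Bound the exceptional edges by their supremum and apply H\"older's inequality to the three sets. If $\|D\|\le\eta$ and $\ep\le\eta\le1$, the momentum average ${\cal A}$ of the graph satisfies
\begin{equation}\label{holder}
|{\cal A}|\le\eta^m\quad(k\le3),\qquad\quad
\ep^{k-3}|{\cal A}|\le\eta^{\max(m,\,k-3)}\quad(k\ge3).
\end{equation}

For $k=2$ and $m\ge2$ we need a variant. Take three parallel copies, in the matroid, of two chosen edges, and two copies of every other edge. By (\ref{rank}) we have $2|H|+2\le6\,{\rm rk}\,H$, so six independent sets cover all the copies. For arbitrary edge weights $f_i$, H\"older's inequality with six factors gives
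\begin{equation}\label{holder2}
|{\cal A}|\le\|f_1\|_2\,\|f_2\|_2\prod_{i\ge3}\|f_i\|_3 .
\end{equation}

There are at most $C^{m+k}$ rooted planar graphs with $m$ edges and $k$ legs. For $v$ and $F$ in fixed complex balls, the factors $v_i$ and $F_j$ and the weights in the norms also contribute at most $C^{m+k}$. Each graph in $\Gamma$, $r$ and $\tilde r$ carries the factor $\ep^{k-3}$. Since $F_1=0$, those in $r$ and $\tilde r$ have $k\ge4$. A graph in $Y$ either has no neutral legs, or has $k\ge3$ and carries $\ep^2\ep^{k-3}$. Hence there is an absolute constant $\eta_0$ such that for $\eta\le2\eta_0$ all these sums converge to analytic functions, with
\begin{equation}\label{small}
\Pi,\ \ r,\ \ \tilde r,\ \ \Gamma-(v_3,0,\dots),\ \ Y_0\ =\ O(\eta),\qquad
Y=Y_0(v,D)+O(\ep^2).
\end{equation}
Here $Y_0$ is the part of $Y$ without neutral legs. By Cauchy's estimate the derivatives in $v$ and $F$ obey the same bounds, while those in $D$ are $O(1)$ for $\|D\|<\eta_0$.

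\paragraph{The charged propagator stays small.}
At $w=0$ the system (\ref{sys}) is solved by $y=P=\ell=0$ and $g=(1,0,\dots)$. The derivative of its right side is nilpotent there, since its only non-zero entries lead from $\ell$ to $y$ and $g$. So there is an analytic solution for small $w$. Its Taylor series are the formal series above. Indeed, $X$ to a given order determines $D$ and $\ell$ to the next order, then $v$ and $F$, and then all of $X$.

Continue this solution along the real axis on the maximal interval $[0,w_*)$ on which $JP\ne1$ for $S\ne\es$ and
\begin{equation}\label{adm}
\|D\|,\ \|y\|,\ {\rm dist}(g,{\cal K})<\eta_0,\qquad \delta_1,\delta_2>0 .
\end{equation}
In regime II we omit $y$ and $\delta_1$ throughout. By (\ref{IR}) and (\ref{loop}), $G$ is analytic on $(0,w_*)$. Its coefficients are non-negative, so Pringsheim's theorem gives $w_*\le w_c$. Thus (\ref{zeta}), (\ref{IR}) and (\ref{r}) hold on the whole interval, and $\ell>0$ for $w>0$. For small $\eta_0$ we have $|\ep D\tilde r|\le1/2$. Then $|D|\le2|\Delta|$, which gives
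\begin{equation}\label{Q}
Q:=\max\big(1,|1-JP|^{-1}\big)\le\frac2{1-U}\qquad(S\ne\es).
\end{equation}
Set $Q(\es)=0$. We claim that, in the norm used for $D$,
\begin{equation}\label{eta}
\|JQ^2\|\le\eta,\qquad\mbox{and in regime I also}\qquad\|Q^2\partial_\beta J\|\le\eta,
\end{equation}
where $\eta\ge\ep$ does not depend on $w$ or $\beta$. In regime I, $\eta\to0$ as $n\to\infty$ for any fixed $\kappa_0$. In regime II, $\eta$ is arbitrarily small if first $\kappa_0$ is taken small and then $n$ large. Constants below may depend on $\kappa_0$ in regime I only.

In regime I, $\lambda$ is bounded and $J+w=w(1-\lambda/n)^{|S|}(1+\lambda/n)^{n-|S|}$. Therefore
\[
|J|+|\partial_\beta J|\le C\lambda\,\frac{\big|n-2|S|\big|+1}{n}.
\]
If $\lambda$ is below a small constant, then $|JP|\le1/2$ because $P$ is bounded. Otherwise use (\ref{Q}) and $t\le e^{-2\lambda/n}$. In both cases $Q\le Cn/|S|$. The moments of $n/|S|$ on $S\ne\es$ are bounded in $n$. So the functions in (\ref{eta}) have $L^3$ norm $O(n^{-1/2})$ and supremum $O(n^2)$, which proves the claim.

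In regime II we have $|J|Q^2\le4\zeta\Phi$, where $\Phi=U(1-U)^{-2}1_{S\ne\es}$. Since $\kappa<1/2$, we also have $1-t\ge1/n$. Hence
\[
\ep\zeta\|\Phi\|_\infty=(1+t^2)^{-n/3}\,t(1-t)^{-2}
\]
tends to zero uniformly in $t$. Next, $\zeta^3\|\Phi\|_3^3$ is the mean of $U(1-U)^{-6}1_{S\ne\es}$ when $|S|$ is binomial with parameters $n$ and $t^2/(1+t^2)$. For $t\le1/2$ this mean is at most
\[
64\min\Big(t,\ \Big(\frac{1+t^3}{1+t^2}\Big)^n\Big),
\]
which tends to zero uniformly. For $t\ge1/2$, the event $|S|<n/10$ contributes at most $n^6e^{-n/50}$ by Hoeffding's inequality. Outside this event $U\le(2\kappa_0)^{1/5}$, because $t^n\le\kappa^2$. This proves the claim, with $4\zeta\|\Phi\|\le\eta$. From $\Phi^2\le16U^2+2\Phi^3$ and $U^2\Phi^2\le\Phi^3$ we also get
\begin{equation}\label{L2}
\zeta^3\|\Phi\|_2^2\le C,\qquad \zeta^3\|U\Phi\|_2^2\le\eta^3 .
\end{equation}

By (\ref{small}) and (\ref{eta}), the first three quantities in (\ref{adm}) are $O(\eta)$, which is far below $\eta_0$. By (\ref{Q}), $JP$ stays away from 1. Only the conditions $\delta_i>0$ can fail at $w_*$.

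\paragraph{The exponent.}
A branched polymer singularity would be a point where (\ref{sys}) becomes degenerate. We show that there is none. Denote first order variations by dots, and allow sources $\alpha,\varphi,\psi$:
\[
\dot v=\alpha+\partial_yv\,\dot y,\qquad
\dot F=\varphi+\partial_\ell F\,\dot\ell+\partial_gF\,\dot g,\qquad
\dot D=\psi+D^2\dot P .
\]
For $w>0$ we write the last equation of (\ref{sys}) as
\begin{equation}\label{gap}
\frac1{J_0}=\frac\ep\ell+P(\es)+\ep(b+r).
\end{equation}

In regime I, $J$ is bounded, so $\|D^2\|=O(\eta)$. From (\ref{small}),
\begin{equation}\label{lin}
\begin{gathered}
\dot y=O\big(\eta\|\dot v\|+\|\dot D\|+\ep^2\|\dot F\|\big),\qquad
\dot P=\dot v_2+O\big(\eta\|\dot v\|+\|\dot D\|\big),\\
\dot g,\ \dot r=O\big(\|\dot v\|+\|\dot D\|+\eta\|\dot F\|\big).
\end{gathered}
\end{equation}
For given $\dot\ell$, every cycle of dependence in these linear equations contains a factor $O(\eta)$. Iteration therefore gives a unique solution, and
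\begin{equation}\label{sol}
\begin{aligned}
\dot y,\ \dot P-\alpha_2&=O\big(\eta\|\alpha\|+\|\psi\|+\ep^2|\dot\ell|+\ep^2\|\varphi\|\big),\\
\dot g,\ \dot r&=O\big(\|\alpha\|+\|\psi\|+\eta|\dot\ell|+\eta\|\varphi\|\big).
\end{aligned}
\end{equation}
Let $\varphi_b$ be the $b$-component of $\varphi$. The variation of (\ref{gap}) becomes
\begin{equation}\label{scalar}
\ep\Lambda\,\frac{\dot\ell}{\ell^2}=\frac{\dot J_0}{J_0^2}+\alpha_2+\ep\varphi_b
+O\big(\eta\|\alpha\|+\|\psi\|+\ep\eta\|\varphi\|\big),
\end{equation}
where $\Lambda=1-\ell^2\partial_\ell b+O(\eta)$. In (\ref{cubic}) we have $9/16\le(1-\theta)^2\le1$. So $1/2\le\Lambda\le2$ for small $\eta$, and the Jacobian of (\ref{sys}) is invertible.

Now let the dot be $w\partial_w$. Then $\alpha=w\partial_wv$, $\varphi=0$ and $\|\psi\|\le\eta$. We have $\alpha_2\ge-o(1)$, while $1/J_0$ is bounded below. Hence $\ep\dot\ell$ lies between two positive multiples of $\ell^2/J_0$. This quantity is bounded, by (\ref{gap}). So $\dot y=O(\eta)$, and
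\begin{equation}\label{trans}
\dot\delta_1=-w+O(\eta),\qquad \dot\delta_2=-(1+O(\eta))\,\dot\ell+O(1).
\end{equation}
Near $\delta_2=0$, $\dot\ell$ is of order $1/\ep$. Each $\delta_i$ therefore has a strictly negative derivative when it is near zero.

In regime II the equation for $P$ decouples from the others. All its graphs are cubic and have $m\ge2$, so (\ref{holder2}) gives
\[
\|\dot P\|_\infty\le C\|D\|_2\big(\|\psi\|_2+\|D^2\|_2\|\dot P\|_\infty\big).
\]
By (\ref{Q}) and (\ref{L2}), $\|D\|_2\|D^2\|_2=O(\eta^{3/2})$, so the linearized equation for $P$ is invertible. The variations of $g$ and $r$ are bounded as in (\ref{lin}), with $\dot v=0$. In place of (\ref{scalar}) we find
\begin{equation}\label{scalar2}
\ep\Lambda\,\frac{\dot\ell}{\ell^2}=\frac{\dot z}{z^2}+\dot P(\es)+\ep\varphi_b
+O\big(\ep\|\dot D\|+\ep\eta\|\varphi\|\big),
\end{equation}
with the same bounds on $\Lambda$. The Jacobian is again invertible.

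For the derivative $w\partial_w$ in regime II we have $|\psi|\le4\zeta\Phi$. Hence $\|\dot P\|_\infty\le C/\zeta$ and $|\dot D|\le C\zeta\Phi$, so $\|\dot D\|=O(\eta)$. Moreover $\dot P(\es)\ge0$, since $P(\es)$ is here a part of the positive series $\Sigma(\es)$. As $1/z\ge\ep$, (\ref{scalar2}) gives $\dot\ell\ge\ell^2/4$. Thus $\dot\delta_2=-\dot\ell+O(\eta+\eta\dot\ell)$ is strictly negative near $\delta_2=0$ in this regime too.

In both regimes $dX/dw$ stays bounded as $w\uparrow w_*$. So $X$ has a limit $X_*$, at which the above estimates remain valid. At least one $\delta_i$ vanishes there, for otherwise the implicit function theorem would extend the solution.

Substitute $w=w_*-s^2$ and $X=X_*+s^2\tilde X$ in (\ref{sys}), and divide by $s^2$. Each vanishing $\delta_i$ is $s^2$ times an analytic function that is positive at $s=0$, $\tilde X=-dX/dw$. Near this point the equations are therefore analytic in $(s,\tilde X)$, with the same invertible Jacobian as before. Hence $X$ is a convergent series in $s$ with no linear term.

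The coefficient of $s^3$ solves the linearized equations with $\psi=0$, $\dot J_0=0$, $\alpha=d_1v^{\rm sing}$ and $\varphi=d_2F^{\rm sing}$. Here $d_i>0$ if $\delta_i$ vanishes at $w_*$, and $d_i=0$ otherwise. By the signs in (\ref{vs}) and (\ref{Fs}), the right side of (\ref{scalar}) or (\ref{scalar2}) is strictly positive for small $\eta$. This includes the case where both $\delta_i$ vanish. So $\ell$, and with it $G$, contains $(w_*-w)^{3/2}$ with a positive coefficient. We conclude that $w_*=w_c$, that (\ref{resa}) holds, and that
\begin{equation}
\gamma(\beta)=-\tfrac12\qquad\mbox{for all }\beta .
\end{equation}

\paragraph{The two phases and the transition.}
Fix $\beta$. The Jacobian is invertible along the compact arc $0\le w\le w_c$, so this arc extends to a $C^1$ family of solutions for nearby $w$ and $\beta$. By uniqueness, the family agrees with the solution constructed above until some $\delta_i$ vanishes. Each $\delta_i$ that vanishes at $w_c$ does so transversally, on a $C^1$ curve $\mu=\mu_i(\beta)$, and locally $\mu_c$ is the largest of these curves.

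If only one $\delta_i$ vanishes, we may drop the term $\delta_i^{3/2}$ and adjoin the equation $\delta_i=0$. The resulting system for $(X,w)$ is analytic and non-degenerate, so $\mu_c$ is analytic in $\beta$. This covers all of regime II. In regime I, multiplying (\ref{gap}) by $w$ gives
\begin{equation}\label{phase}
\frac\kappa{1-\kappa}=\frac{\ep w}\ell+wv_2+O(\eta),\qquad
wv_2=G_0\big(\max(\mu,\mu_0)\big)+O(\eta).
\end{equation}

Suppose first that $\delta_1=0$ at $w_c$, so that the clusters are critical. Then $\mu_c=\mu_0+o(1)$, and (\ref{phase}) gives $\kappa\ge1/9-o(1)$. This is the low temperature phase.

Suppose next that $\delta_2=0$, so that the network of neutral edges is critical. Then $\ell$ is bounded below, and $\kappa/(1-\kappa)=G_0+o(1)$. In particular $\kappa\le1/9+o(1)$. This is the high temperature phase. At fixed $\lambda$ we have $\kappa\to e^{-\lambda}$, and the analysis of regime I applies with any fixed $\kappa_0<e^{-\lambda}$. The two cases together prove c).

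Finally consider the transition. The sets of $\beta$ where $\delta_1=0$ and where $\delta_2=0$ at $w_c$ are closed in regime I and cover it. Both are non-empty, so they meet. At any common point, $\kappa=1/9+o(1)$, $\lambda=\log9+o(1)$ and $\mu_c=\mu_0+o(1)$.

At such a point let the dot be the derivative along a unit tangent to one of the curves $\delta_i=0$ in the $(w,\beta)$-plane. Then $\alpha=\dot w\,\partial_wv$, $\varphi=0$, and $\psi=O(\eta)$ by (\ref{eta}). Equations (\ref{sol}) and (\ref{scalar}) give $\ep\dot\ell=O(1)$ and $\dot y=O(\eta)$. On the curve $\delta_1=0$ it follows that $\dot w=O(\eta)$, that is, $\mu_1'=o(1)$.

On the curve $\delta_2=0$ we have $\dot\ell=O(\|\dot g\|)$, so $\dot\ell=O(1)$ by (\ref{sol}). Then (\ref{scalar}) says that $\dot J_0/J_0^2+\dot w\,\partial_wv_2=O(\eta)$. Together with $1/J_0=v_2+O(\eta)$ this yields
\[
\dot\beta\,\frac d{d\beta}\frac\kappa{1-\kappa}=\dot w\,\partial_w(wv_2)+O(\eta)
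=-\chi_0(\mu_0)\,\dot\mu+o(1).
\]
The derivative on the left tends to $\frac9{64}\log9$, and $\chi_0(\mu_0)=3/4$. Therefore
\begin{equation}
\mu_1'=o(1),\qquad \mu_2'=-\tfrac38\log3+o(1).
\end{equation}
So the common points are isolated, and at each of them the system passes from $\delta_2=0$ to $\delta_1=0$ as $\beta$ increases. The phase cannot change anywhere else, so there is exactly one such point $\beta_c$. This proves b).

\section{Conclusion}

On non-degenerate triangulations the full model with many Ising spins has two phases, both with the exponent of pure gravity. For $\beta>\beta_c$ the singularity comes from clusters on which all $n$ spins are constant. For $\beta<\beta_c$ it comes from a network of chains that carry no spin correlation from one end to the other. At $\beta_c\approx\log n-\log\log9$ the number of broken bonds per triangle jumps, by $\frac38\log3$ in the limit of large $n$. The exponent is $-1/2$ at this point too. Thus the value $1/3$ suggested in \cite{adj} is not realized at large $n$, with or without logarithms, and the high temperature pure gravity region grows with $n$. The phase diagram conjectured in \cite{david} cannot hold for all discretizations.

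There is no conflict with \cite{wexler,ha}, where the branching takes place through tadpoles, and our result says nothing about that class of graphs. We have not estimated $n_0$, so moderate values of $n$ remain open. Nor have we computed the magnetization; the phases are distinguished here by the free energy and by the source of the singularity.

The high temperature phase is built from the chains identified in \cite{hw}, and it resembles the galaxy phase that Wexler described for the Potts model \cite{galaxy}. The summation of spin clusters by an external field problem goes back to Kazakov \cite{potts}. Shrinking the outermost components is in the spirit of \cite{adj} and of the nested loop approach \cite{bbg}, and H\"older inequalities governed by a rank function appear in \cite{ab}. These tools suffice at finite $n$ because of the elementary bound (\ref{IR}), which keeps the contribution of all non-zero momenta small up to the critical point.

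\end{document}
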